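\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,array,cite}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{result}{Result}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ds}{\mathcal{D}\hspace{-0.62em}/\hspace{0.15em}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hG}{\widehat{\Gamma}}

\title{\Large\sc Supersymmetry breaking from Wilson lines\\ beyond five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We consider supergravity on flat orbifolds and determine how far the
equivalence of Scherk-Schwarz and Wilson line supersymmetry breaking extends.
In all five dimensional theories, and in the minimal six and seven dimensional
ones on any orientable orbifold, a twist is an $R$-symmetry Wilson line over a
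supersymmetric vacuum if and only if every fixed point preserves a
supercharge. In every other supergravity this statement is false. We exhibit
the super-Higgs mechanism for any number of extra dimensions, and show that in
the minimal six and seven dimensional theories the gravitational one-loop
vacuum energy is finite precisely for the Wilson lines. Of the 65 orientable
orbifolds of the seven dimensional theory, 52 allow a tunable breaking and
three allow no Wilson breaking at all. The remaining ten carry exactly twenty
isolated vacua, whose Wilson lines cannot be chosen constant.
\end{abstract}

\section{\sc Introduction}

Compact extra dimensions offer a way of breaking supersymmetry which has no
four dimensional counterpart. In the Scherk-Schwarz (SS) mechanism~\cite{SS}
a field carried around the compact space returns to itself only up to an
$R$-symmetry transformation, and superpartners are split by amounts set by the
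compactification scale. Much of the appeal of the mechanism lies in its
ultraviolet behaviour: in five dimensional models it induces finite soft
masses~\cite{ADPQ,nonlocal}. A recent review is Ref.~\cite{benakli}.

An explanation was given by von Gersdorff and Quir\'os~\cite{GQ}. They showed
that on $S^1/\Z_2$ the twist can be traded for a constant background of the
auxiliary $SU(2)_R$ gauge field of off-shell supergravity~\cite{off5}, that is
for a Wilson line~\cite{hosotani}. The breaking is then spontaneous, with the
fifth component of the gravitino as Goldstino. This picture is closely related
to breaking by the radion $F$-term~\cite{radion}. It was later rederived in
conformal supergravity~\cite{AS}, and its limitations in warped space were
studied in Refs.~\cite{AS,warped}.

Less is known with several extra dimensions. The condition for a twist on a
general orbifold to be a \emph{constant} Wilson line was given in
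Ref.~\cite{GQ2}, where it was also noted that it can fail. In six dimensions,
continuous twists on $T^2/\Z_2$ give finite one-loop masses~\cite{lee}. It was
observed in Ref.~\cite{BHT} that hard breaking is avoided by matching the
$R$-symmetry holonomy to the conical angle at each fixed point, and that this
leaves no room for SS breaking on $T^2/\Z_{3,4,6}$; see also Ref.~\cite{G6}.
For ordinary gauge symmetries, boundary conditions related by Wilson lines
have been classified with one and two extra dimensions~\cite{HHK,TI}. On flat
manifolds, which have no fixed points, spectra and vacuum energies were
obtained in Refs.~\cite{DZ,BM}. We are not aware of a criterion for the
spontaneity of SS breaking which covers general orbifolds, nor of a
classification with three extra dimensions.

In this paper we supply both. The essential step is to allow flat connections
which are not constant. We prove that the equivalence of Ref.~\cite{GQ} then
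holds for every twist which preserves a supercharge at each fixed point,
provided the theory is five dimensional or has $R$-symmetry $SU(2)$, and that
no other supergravity has this property. We carry out the super-Higgs
mechanism and relate the criterion to one-loop finiteness. Finally we
determine which orbifolds admit Wilson breaking. With three extra dimensions a
new possibility appears: the breaking can be spontaneous and soft although no
constant Wilson line exists and the twist cannot be switched on continuously.
We list all vacua of this kind on the orbifolds without constant Wilson lines,
together with their gravitino masses.

\section{\sc Twists and Wilson lines on flat orbifolds}

We compactify $D=4+d$ dimensions on $\R^d/\Gamma$, where the crystallographic
group $\Gamma$ acts as $gy=r_gy+b_g$. We write $\Lambda$ for its lattice of
translations, $P=\Gamma/\Lambda$ for its point group and $\Gamma_y$ for the
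finite subgroup fixing $y$. Unless otherwise stated $d\le3$, and for $d=2,3$
the group preserves orientation. This leaves the circle and the interval, the
five spaces $T^2$ and $T^2/\Z_{2,3,4,6}$, and 65 space groups in
$d=3$~\cite{ITA}.

It is convenient to regard $\R^d$ as a subspace of $\R^3$ and each $r_g$ as a
rotation of $\R^3$, the reflection of the line being a half turn about the
third axis. Spinors feel the double cover $\hG$, which consists of the pairs
$(g,\sigma(g))$ with $\sigma(g)\in SU(2)$ covering $r_g$. We use the same
letter for an element and its lift, we lift translations with $\sigma=1$, and
we denote the rotation by $2\pi$ by $Z$. When useful, $SU(2)$ is identified
with the unit quaternions and $\R^3$ with the imaginary ones.

Let $G$ be the $R$-symmetry group. A \emph{twist} is a homomorphism
$u:\hG\to G$ with $u(Z)=-1$, defined up to conjugation. It imposes
\begin{equation}
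\phi(x,gy)=L(g)\,u(g)\,\phi(x,y)\ ,
\label{bc}
\end{equation}
where $L(g)$ acts on Lorentz indices.\footnote{Any action on gauge or flavour
indices, such as the one needed for hypermultiplets, is included in $L(g)$ and
kept fixed.}

In the Hosotani picture one keeps a reference twist $u_0$ and turns on a
smooth flat connection $V=V_m\,dy^m$, with $\D_m=\partial_m+V_m$ and
$g^*V=u_0(g)Vu_0(g)^{-1}$. On the covering space $V=\Omega^{-1}d\Omega$ for
some $\Omega:\R^d\to G$. The product $\Omega(gy)u_0(g)\Omega(y)^{-1}$ has
vanishing derivative, so it defines a twist $u$ with
\begin{equation}
\Omega(gy)=u(g)\,\Omega(y)\,u_0(g)^{-1}\ .
\label{Omega}
\end{equation}
The redefinition $\phi\to\Omega\phi$ maps the theory with data $(u_0,V)$ onto
the theory with data $(u,0)$. Conversely, any smooth solution of
(\ref{Omega}) gives an admissible $V$. When a solution exists we say that $u$
is a \emph{Wilson line over} $u_0$.

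Evaluating (\ref{Omega}) at a fixed point shows that $u$ and $u_0$ must be
conjugate on every $\hG_y$. We will need the converse.

\medskip\noindent
{\bf Lemma.} \emph{Let $d\le 3$ and let $G$ be a product of groups $USp(2n)$.
If $u$ and $u_0$ are conjugate on every $\hG_y$, then $u$ is a Wilson line
over $u_0$.}
\medskip

\noindent
Statements of this kind are familiar in the theory of equivariant
bundles~\cite{HH}, and for unitary groups on $T^2/\Z_N$ the corresponding
conditions are the trace laws of Ref.~\cite{TI}. We give a direct proof, which
also constructs $\Omega$.

It suffices to treat one factor, realized as the unitary $n\times n$
quaternionic matrices. Let $\Gamma$ act on the space $\mathcal M$ of all
$n\times n$ quaternionic matrices by $g\cdot m=u(g)\,m\,u_0(g)^{-1}$, and let
$\mathcal M_y$ be the subspace fixed by $\Gamma_y$. Choose a smooth function
$\beta\geq0$ of compact support which is positive on a closed fundamental
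domain. There is a $q$ such that no orbit has more than $q$ points in the
support. For $p$ in the finite dimensional space $W$ of $\mathcal M$-valued
polynomials of degree less than $q$, put
\begin{equation}
f_p(y)=\sum_{g\in\Gamma}\beta(gy)\;g^{-1}\cdot p(gy)\ .
\end{equation}
Then $f_p(gy)=g\cdot f_p(y)$. Since $p$ can take arbitrary values at $q$
points, the linear map $p\mapsto f_p(y)$ is onto $\mathcal M_y$ for every $y$.

Now split $\R^d$ into countably many submanifolds $\Sigma$ on which $\Gamma_y$
is constant. By hypothesis $\mathcal M_y=m_0\,\mathcal C$, where $m_0\in G$ and
$\mathcal C$ is the algebra of matrices commuting with $u_0(\hG_y)$. The
singular matrices form a real algebraic subset of $\mathcal M_y$, and there
are three cases.
\begin{itemize}
\item At generic points $\dim\Sigma\le3$ and $\mathcal C=\mathcal M$. The
singular matrices have codimension four.
\item On a rotation axis $\dim\Sigma=1$ and $\Gamma_y$ is cyclic. Then
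$\mathcal C$ is the commutant of a single unitary matrix, which is a sum of
complex and quaternionic matrix algebras. The codimension is at least two.
\item At an isolated point $\dim\Sigma=0$. The codimension is at least one
because $m_0$ is invertible.
\end{itemize}
In each case the codimension exceeds $\dim\Sigma$. As $(p,y)\mapsto f_p(y)$ is
a submersion on $W\times\Sigma$, the pairs with singular $f_p(y)$ lie in
finitely many submanifolds of dimension less than $\dim W$. Their projection
to $W$ has measure zero. Hence for almost every $p$ the matrix $f=f_p$ is
invertible everywhere, and
\begin{equation}
\Omega=f\,(f^\dagger f)^{-1/2}
\label{polar}
\end{equation}
is a smooth $G$-valued solution of (\ref{Omega}). This proves the Lemma.

\section{\sc Supergravity in five to eleven dimensions}

We consider ungauged Poincar\'e supergravities around a flat vacuum with
constant scalars, invariant under $G$. Their $R$-symmetry
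groups~\cite{strathdee} are displayed in table~\ref{sugra}. In the minimal
five and six dimensional theories $V$ is the auxiliary gauge field of the
off-shell formulation~\cite{off5,off6}. In the others $G$ can be made local by
means of a compensator. As in Ref.~\cite{GQ} we treat $V$ as a background; in
a compensator formulation its value is tied to the twist of the
compensator~\cite{AS}. Nothing below depends on this choice. A flat connection
is locally a field redefinition, so the covariantized action is locally
supersymmetric to all orders in the fermions.

\begin{table}[t]
\begin{center}
\begin{tabular}{||ccccc||}
\hline\hline
$D$ & supersymmetry & $G$ & action on supercharges & equivalence\\
\hline
5 & $N=2,4,6,8$ & $USp(N)$ & $z\,u$ & yes\\
6 & $(1,0)$ & $SU(2)$ & $z\,u$ & yes\\
6 & $(2,0)$ & $USp(4)$ & $z\,u$ & no\\
6 & $(p,q)$, $p,q\ge1$ & $USp(2p)\times USp(2q)$ & $z\,u_L\oplus\bar z\,u_R$ & no\\
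7 & $N=2$ & $SU(2)$ & $\sigma\otimes u$ & yes\\
7 & $N=4$ & $USp(4)$ & $\sigma\otimes u$ & no\\
8--11 & all & $U(2)$, $U(1)$ or $1$ & & no\\
\hline\hline
\end{tabular}
\end{center}
\caption{The $R$-symmetry groups and the action of $\Gamma$ on the left-handed
four dimensional supercharges. For $d\le2$ we write
$\sigma=\mathrm{diag}(z,\bar z)$. The last column is Result~\ref{equiv}.}
\label{sugra}
\end{table}

We call a twist \emph{supersymmetric} if $\Gamma$ leaves a supercharge
invariant, and \emph{locally supersymmetric} if every $\Gamma_y$ does. The
latter means that at no point is the supersymmetry parameter forced to vanish.
We also write $\chi_u=\tr u$ and $\chi_\sigma=\tr\sigma$.

\begin{result}\label{equiv}
(a) In every five dimensional supergravity, and in the minimal six and seven
dimensional ones, a twist is a Wilson line over a supersymmetric twist if and
only if it is locally supersymmetric. For $G=SU(2)$ the only supersymmetric
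twist is $u=\sigma$, and the condition reads
\begin{equation}
\chi_u(g)=\chi_\sigma(g)\qquad\text{for every $g$ with a fixed point.}
\label{crit}
\end{equation}
(b) Every other supergravity with $6\le D\le11$ has, on some orientable flat
orbifold, a locally supersymmetric twist which is not a Wilson line over any
supersymmetric twist.
\end{result}

One direction of (a) is immediate: if $\xi_0$ is invariant for $u_0$, then
$\Omega(y)\xi_0$ is invariant under $\Gamma_y$ for $u$. For the other take
first $G=SU(2)$. By table~\ref{sugra}, a subgroup of $\Gamma$ preserves a
supercharge exactly when the restrictions of $u$ and $\sigma$ to it have an
irreducible component in common. A representation in $SU(2)$ is either
irreducible or the sum of a character and its conjugate. The two restrictions
are therefore equivalent, and hence conjugate in $SU(2)$. Applied to $\Gamma$
this shows that $\sigma$ is the only supersymmetric twist. Applied to the
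finite groups $\Gamma_y$ it gives (\ref{crit}), together with the hypothesis
of the Lemma for $u_0=\sigma$.

In five dimensions the only elements with fixed points are reflections, for
which $u(g)^2=u(Z)=-1$. All square roots of $-1$ in $USp(N)$ are conjugate.
Thus every twist is a Wilson line over $\sigma\oplus\dots\oplus\sigma$, which
completes (a). The case $N=2$ is the theorem of Ref.~\cite{GQ}.

To prove (b) in $D=6$ take $T^2/\Z_3$. Its group is generated by rotations
$g_1,g_2,g_3$ with $g_i^3=g_1g_2g_3=1$. The lifts of order three obey the same
relations and have a common value $\sigma(g_i)=w$, so a twist is just a
homomorphism $\Gamma\to G$. Define two homomorphisms into $SU(2)$ by their
values on the generators,
\begin{equation}
u_1=(w,\,w^{-1},\,1)\ ,\qquad u_2=(1,\,w,\,w^{-1})\ ,
\end{equation}
and embed them in $SU(2)\times SU(2)\subset G$. At each fixed point one of
them has the eigenvalues of $w$, so the twist is locally supersymmetric.

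If $G$ has two factors we place $u_1$ in the first and $u_2$ in the second. A
supersymmetric twist must be non-trivial at all three $g_i$ within a single
factor, and so is not conjugate to ours at all fixed points. If $G=USp(4)$ a
supersymmetric twist has the form $\sigma\oplus u'$. Matching eigenvalues with
$u_1\oplus u_2$ would require $u'(g_1)=u'(g_3)=1\neq u'(g_2)$, which
contradicts $g_1g_2g_3=1$. Adding an untwisted circle covers the maximal
theory in $D=7$.

For $D\ge8$ take $T^4/\Z_2\times T^{d-4}$. Let the inversion about the origin
act on spinors as $\gamma^{5678}$, and let one basic translation of $T^4$ act
as $(-1)^F$. The inversions then act as $+\gamma^{5678}$ at eight fixed loci
and as $-\gamma^{5678}$ at the other eight, and each preserves half of the
supercharges. A Wilson line only conjugates these matrices by elements of $G$,
which commute with them. No twist obtained in this way has an invariant
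supercharge, and (b) follows.

Orientability cannot be dropped from (a) in $D=7$. On $T^2\times S^1/\Z_2$ the
two walls may preserve supersymmetries of opposite six dimensional chirality,
as in the eleven dimensional model of Ref.~\cite{FH}, and no $SU(2)_R$
rotation changes this.

\section{\sc Super-Higgs effect and softness}

In the Hosotani picture the fields and the supersymmetry parameter $\xi$ obey
the boundary conditions of the supersymmetric vacuum. The breaking shows up in
the transformation of the internal components of the gravitino,
\begin{equation}
\delta_\xi\psi_m=\frac1\kappa\,\D_m\xi\ .
\end{equation}
Suppose that no supersymmetry survives. Then there is no covariantly constant
spinor, and $\Delta=-\D_m\D_m$ is invertible on spinors. Flatness gives
$[\D_M,\D_N]=0$, so that $\Ds=\gamma^m\D_m$ satisfies $\Ds^2=-\Delta$. We use
the mostly plus signature and omit the overall normalization of
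\begin{equation}
\mathcal L=\bar\psi_M\gamma^{MNP}\D_N\psi_P\ .
\end{equation}

Let $\zeta_m=\psi_m+\D_m\Delta^{-1}\D_n\psi_n$ be the transverse part of
$\psi_m$ and put $\lambda=\gamma^m\zeta_m$. Define $\epsilon$ and $\psi'_\mu$
by
\begin{equation}
\psi_m=\zeta_m+\tfrac13\,\D_m\Delta^{-1}\Ds\lambda+\D_m\epsilon\ ,\qquad
\psi_\mu=\psi'_\mu-\tfrac13\,\gamma_\mu\lambda+\partial_\mu\epsilon\ .
\label{unitary}
\end{equation}
This change of variables is invertible. It respects the boundary conditions
because it involves only covariant operators. The spinor $\epsilon$ is the
Goldstino: it shifts by $\xi/\kappa$ and drops out of the action. What remains
is
\begin{equation}
\mathcal L=\bar\psi'_\mu\gamma^{\mu\nu\rho}\partial_\nu\psi'_\rho
-\bar\psi'_\mu\gamma^{\mu\nu}\Ds\psi'_\nu
+\bar\zeta_m\gamma^N\D_N\zeta_m+\tfrac13\,\bar\lambda\gamma^N\D_N\lambda\ .
\label{diag}
\end{equation}

To verify (\ref{diag}) we remove $V$ with $\Omega$ and expand in plane waves.
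For momentum $k\neq0$ choose the fifth axis along $k$, let $\alpha,\beta,\delta$
run over $(\mu,5)$, and let $a$ run over the remaining directions. Then
$\psi_a=\zeta_a$ and $\bar\zeta_a\gamma^a=-\bar\lambda$. With
$\gamma^{a\beta b}=\gamma^a\gamma^\beta\gamma^b+\delta^{ab}\gamma^\beta$ one
finds
\begin{equation}
\mathcal L=\bar\psi_\alpha\gamma^{\alpha\beta\delta}\partial_\beta\psi_\delta
+\bar\psi_\alpha\gamma^{\alpha\beta}\partial_\beta\lambda
-\bar\lambda\gamma^{\beta\delta}\partial_\beta\psi_\delta
-\bar\lambda\gamma^\beta\partial_\beta\lambda
+\bar\zeta_a\gamma^\beta\partial_\beta\zeta_a\ .
\label{step}
\end{equation}
For $\epsilon=0$, Eq.~(\ref{unitary}) is the usual shift of dimensional
reduction, $\psi_\alpha=\psi'_\alpha-\frac13\gamma_\alpha\lambda$, with
$\psi'_5=0$. Since $\gamma^{\alpha\beta\delta}\gamma_\delta=3\gamma^{\alpha\beta}$
and $\gamma^{\beta\delta}\gamma_\delta=4\gamma^\beta$, the mixed terms cancel.
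The coefficient of $\bar\lambda\gamma^\beta\partial_\beta\lambda$ becomes
$-\frac43+\frac43+\frac43-1=\frac13$, as claimed. At $k=0$ there are no modes
of $\psi_\mu$, $\epsilon$ or $\lambda$, since these would be covariantly
constant spinors, and only the third term of (\ref{diag}) is present.

The first two terms of (\ref{diag}) describe massive gravitinos whose squared
masses are the eigenvalues of $\Delta$. The last two describe physical spin
$1/2$ fields. They are absent for $d=1$, where we recover the unitary gauge of
Ref.~\cite{GQ}. In the limit $\kappa\to0$ at fixed $V$ gravity decouples, and
the breaking persists in the matter sector through $\D_m$.

We now turn to the ultraviolet behaviour. By the gravitational sector we mean
the gravity multiplet, together with the one tensor multiplet which in $D=6$
is needed for an ordinary Lagrangian.

\begin{result}\label{soft}
In the minimal six and seven dimensional theories, the one-loop vacuum energy
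of the gravitational sector and of any number $n$ of untwisted vector
multiplets is finite if and only if the twist is a Wilson line over $\sigma$.
Otherwise it diverges with the cutoff as $M_s^{D-2}$.
\end{result}

Each physical polarization obeys the free wave equation with the boundary
condition (\ref{bc}). The method of images (see e.g.\ Ref.~\cite{BM}) then
gives the four dimensional energy density
\begin{equation}
\mathcal E=-\frac12\int_{M_s^{-2}}^\infty\frac{dt}{t\,(4\pi t)^{D/2}}
\sum_{g\in\Gamma}\Str(g)\int_{\mathcal F}d^dy\;e^{-|y-gy|^2/4t}\ ,
\label{energy}
\end{equation}
where $\mathcal F$ is a fundamental domain and $\Str(g)$ is the supertrace of
$L(g)u(g)$ over polarizations. For $M_s\to\infty$ each term is proportional to
$\Str(g)\int_{\mathcal F}d^dy\,|y-gy|^{-D}$.

In $D=6$ the gauge boson contributes $\chi_\sigma^2$ to the supertrace and the
gaugino $-\chi_\sigma\chi_u$. In $D=7$ the gauge boson contributes
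$\chi_\sigma^2+1$, the triplet of scalars $\chi_u^2-1$ and the gaugino
$-2\chi_\sigma\chi_u$. In both cases the gravitational sector is the product
of a vector multiplet with the vector of the little group. Therefore
\begin{equation}
\Str(g)=\begin{cases}
(n+\chi_\sigma^2)\,\chi_\sigma\,(\chi_\sigma-\chi_u)\ ,& D=6\ ,\\[2pt]
(n+1+\chi_\sigma^2)\,(\chi_\sigma-\chi_u)^2\ ,& D=7\ .
\end{cases}
\label{str}
\end{equation}

For elements without fixed points $|y-gy|$ is bounded away from zero, and
their sum converges because $D>d$. The identity contributes nothing. Any other
element is a rotation by $\pm2\pi/N$, with $N=2,3,4,6$, about a locus of
codimension two. Its integral diverges as $M_s^{D-2}$ near that locus.

These divergences cannot cancel each other. In $D=7$ this is evident from
(\ref{str}). In $D=6$ choose the lift with $\chi_\sigma=2\cos(\pi/N)$. It obeys
$g^N=Z$, so $\chi_u=2\cos[(2j+1)\pi/N]\le\chi_\sigma$ for some integer $j$, and
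both traces vanish if $N=2$. In both dimensions, then, $\Str(g)\ge0$ for all
rotations, with equality only if $\chi_u=\chi_\sigma$. So $\mathcal E$ is
finite exactly when (\ref{crit}) holds, and Result~\ref{soft} follows from
Result~\ref{equiv}. In $D=7$ we also learn that $\mathcal E<0$ whenever
supersymmetry is broken.

Near any point $y_0$, fixed or not, $V$ is removed by the gauge transformation
$\Omega(y_0)^{-1}\Omega(y)$, which by (\ref{Omega}) respects the boundary
conditions of $\Gamma_{y_0}$. No local gauge invariant counterterm can
therefore depend on $V$. The all-orders argument for softness of
Refs.~\cite{nonlocal,GQ} thus applies to all our Wilson lines. It assumes, as
it does there, a regulator preserving the local symmetries, and we do not
prove that one exists.

\section{\sc Wilson line vacua with $SU(2)_R$}

It remains to find the twists which obey (\ref{crit}) and differ from
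$\sigma$. We count them up to conjugation in $SU(2)$.

\begin{result}\label{class}
(a) If $P$ leaves a line in $\R^d$ invariant, constant Wilson lines break
supersymmetry with an arbitrarily small gravitino mass. This is the case for
$d=1$, for $T^2$ and $T^2/\Z_2$, and for the 52 non-cubic groups in $d=3$.

(b) Otherwise the only constant Wilson line over $\sigma$ is $V=0$. There is
no Wilson breaking on $T^2/\Z_{3,4,6}$ or for the cubic groups $F23$, $P432$
and $F432$. The other ten cubic groups have exactly twenty non-supersymmetric
Wilson line vacua, listed in table~\ref{cubic}.
\end{result}

\noindent
The cases $d\le2$ are known~\cite{GQ,lee,BHT} and are included for
completeness.

The components of a constant flat connection commute, so $V=(k\cdot dy)\,\nu$
with $\nu$ a unit imaginary quaternion. The condition
$g^*V=\sigma V\sigma^{-1}$ forces $r_gk=\pm k$. Conversely, if $k$ lies on an
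invariant line the condition is met by taking $\nu$ along $k$. The momenta of
the gravitinos are then $\pm k$ modulo the reciprocal lattice, and the constant
spinor of the supersymmetric vacuum obeys $\Delta\xi_0=k^2\xi_0$. Hence
$m_{3/2}=|k|$ for small $k$. In $d=3$ the cyclic and dihedral point groups have
an invariant line, while the cubic ones, $A_4$ and $S_4$, do not. This proves
(a) and the first sentence of (b).

The groups of $T^2/\Z_{3,4,6}$ are generated by two rotations whose product is
a rotation. A pair of $SU(2)$ matrices is fixed up to conjugation by their
traces and the trace of their product, so (\ref{crit}) gives $u=\sigma$.

\begin{table}[t]
\begin{center}
\begin{tabular}{||lcccc||}
\hline\hline
$\Gamma$ & $\Gamma'$ & $h$ & type A & type B\\
\hline
$P23$ & & & $\sqrt3$ & --\\
$F23$ & & & -- & --\\
$I23$ & & & $2$ & --\\
$P2_13$ & & & -- & $\sqrt3$\\
$I2_13$ & & & $2$ & $\sqrt3,\ \sqrt3$\\
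\hline
$P432$ & $P23$ & $0$ & -- & --\\
$P4_232$ & $P23$ & $1/2$ & $\sqrt3,\ \sqrt3,\ 2$ & --\\
$F432$ & $F23$ & $0$ & -- & --\\
$F4_132$ & $F23$ & $1/4$ & $2\sqrt3$ & --\\
$I432$ & $I23$ & $0$ & $2$ & --\\
$P4_332$ & $P2_13$ & $1/4$ & $2$ & $\sqrt3$\\
$P4_132$ & $P2_13$ & $3/4$ & $2$ & $\sqrt3$\\
$I4_132$ & $I2_13$ & $3/4$ & $2,\ 2,\ 2\sqrt2$ & $\sqrt3,\ \sqrt3$\\
\hline\hline
\end{tabular}
\end{center}
\caption{All non-supersymmetric Wilson line vacua on orientable cubic
orbifolds. Each entry in the last two columns is one vacuum, and gives its
lightest gravitino mass in units of $\pi/\ell$, where $\ell$ is the side of
the cubic cell.}
\label{cubic}
\end{table}

We now describe the thirteen cubic groups~\cite{ITA}, setting $\ell=1$. Let
$t_1,t_2,t_3$ be the unit translations and $t_0=(\frac12,\frac12,\frac12)$. The
lattices $\Lambda_P$, $\Lambda_F$ and $\Lambda_I$ are generated by the $A_4$
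orbits of $t_1$, $(\frac12,\frac12,0)$ and $t_0$ respectively. Put
\begin{align}
C\,y&=(y_3,\,y_1,\,y_2)\ ,\qquad
B_1\,y=(y_1+\tfrac12,\,\tfrac12-y_2,\,-y_3)\ ,\nonumber\\
J\,y&=(h-y_2,\,h-y_1,\,h-y_3)\ .
\end{align}
Five groups have point group $A_4$. Three of them, $P23$, $F23$ and $I23$, are
the semidirect products $\Lambda\rtimes A_4$. The group $P2_13$ is generated
by $C$ and $B_1$, and $I2_13$ is obtained by adding $t_0$. The other eight are
$\Gamma=\Gamma'\rtimes\{1,J\}$, where $\Gamma'$ is one of the first five and
$h$ is given in table~\ref{cubic}. For the first five we set $\Gamma'=\Gamma$.

Every twist obeying (\ref{crit}) is of one of two types:
\begin{itemize}
\item[(A)] $u=\eta\,\sigma$, with $\eta:\Gamma\to\{\pm1\}$ a character;
\item[(B)] $u=\mathrm{diag}(\rho,\bar\rho)$ on $\hG'$, with $\rho$ a character
and $\rho(Z)=-1$.
\end{itemize}
Indeed, suppose first that $u(\Lambda)$ is not contained in $\{\pm1\}$. It then
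lies in a unique $U(1)$, which $u(\hG)$ normalizes. The action on this $U(1)$
is a sign character of $P$ and so is trivial on $A_4$, which gives type B.
If instead $u(\Lambda)\subset\{\pm1\}$, the adjoint action of $u$ defines a
homomorphism $P\to SO(3)$. By (\ref{crit}) it is non-trivial on $C$, so its
kernel is $\Z_2\times\Z_2$ or trivial. In the first case the image of $A_4$ is
cyclic and we have type B again. In the second the homomorphism is conjugate
to $r$, because $A_4$ and $S_4$ each have only one faithful representation in
$SO(3)$. This gives type A.

\medskip\noindent
\emph{Type A.} Distinct $\eta$ give inequivalent twists, since the elements
with $\chi_\sigma\ne0$ generate $\Gamma$. Condition (\ref{crit}) is automatic
for rotations of order two, where $\chi_\sigma=0$, and of order three, where
$\eta=1$. It only requires $\eta=1$ on rotations of order four.

A sign character of $\Gamma'$ is determined by its restriction to $\Lambda$,
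and this is constant on the generating orbit. On $\Lambda_F$ it is trivial,
because one vector of the orbit is the sum of two others. On $\Lambda_P$ and
$\Lambda_I$ there is one non-trivial choice, $\eta_P(t_1)=-1$ and
$\eta_I(t_0)=-1$. These extend to $P23$ and $I23$. The second also extends to
$I2_13$, with kernel $P2_13$. The first does not extend to $P2_13$, where $t_1$
is the square of $B_1$.

When the point group is $S_4$, each character of $\Gamma'$, including the
trivial one, extends to $\Gamma$ in two ways. If $h\ne0$, no component of $b_g$
vanishes for $g\notin\Gamma'$. All quarter turns are then screw motions, and
every $\eta$ is allowed. If $h=0$, the quarter turns about the origin generate
$S_4$, so $\eta$ must be trivial on $S_4$. The remaining rotations of order four
differ from these by lattice vectors orthogonal to their axis. This excludes
$\eta_P$ and allows $\eta_I$. Discarding $\eta=1$ we obtain the thirteen entries
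of type A.

\medskip\noindent
\emph{Type B.} In the semidirect products, the lifts of two orthogonal half
turns about the origin have commutator $Z$, which is incompatible with
$\rho(Z)=-1$. So $\Gamma'$ is $P2_13$ or $I2_13$.

Consider $P2_13$ and put $B_2=CB_1C^{-1}$, $B_3=CB_2C^{-1}$. We choose the lifts
with $\sigma(B_1)=\mathbf i$ and
$\sigma(C)=\frac12(1+\mathbf i+\mathbf j+\mathbf k)$. In $\hG$ one has
\begin{equation}
B_1B_2B_3=C^3=Z\ ,\qquad B_j^2=Z\,t_j\ ,\qquad B_2t_1B_2^{-1}=t_1^{-1}\ .
\end{equation}
The $B_j$ are conjugate, so $\rho$ takes a common value $a$ on them. The
relations give $a^3=-1$ and $a^4=1$. Hence $\rho(B_j)=\rho(t_j)=-1$.

Such characters exist. The $B_j$ generate the Hantzsche-Wendt subgroup of
$\Gamma$, whose defining relations are $B_1B_2^2B_1^{-1}=B_2^{-2}$ and
$B_2B_1^2B_2^{-1}=B_1^{-2}$~\cite{szcz}. The lifts obey the same relations, so
$\rho(B_1)=\rho(B_2)=\rho(Z)=-1$ defines a character of its double cover. It has
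$\rho(B_3)=-1$ and is thus invariant under $C$. It extends to $\hG$ in three
ways, with $\rho(C)=-1$ or $e^{\pm i\pi/3}$.

All rotations in $P2_13$ have order three, and their lifts with $g^3=Z$ have
$\chi_\sigma=1$. The first extension is real, so it has $\rho(g)=-1$ on these
lifts and violates (\ref{crit}). The other two differ from it on each of them
by a primitive cube root of unity, and so have $\chi_u=1$. Being complex
conjugate they define a single twist.

In $I2_13$ the translation $t_0$ commutes with $C$ and obeys
$t_0B_1t_0^{-1}=t_2t_3B_1$ and $t_0^2=t_1t_2t_3$. Thus $\rho$ extends in two
ways, $\rho(t_0)=\pm i$. The only new rotations have order two, and for these
(\ref{crit}) always holds since $u(g)^2=-1$. This gives two twists.

Finally we add $J$. Since $JCJ^{-1}=C^{-1}$ and $\rho(C)$ is not real, $u(J)$
must be off-diagonal. It is then unique up to conjugation by diagonal
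matrices, and it squares to $-1=u(J^2)$. The remaining condition is
$\rho(JgJ^{-1})=\bar\rho(g)$ on $\hG'$. Both sides are characters of the kind
just classified, and they agree on $C$ and, when it is present, on $t_0$. They
are therefore equal. Again all new rotations have order two, so each twist of
$\Gamma'$ extends in exactly one way. We obtain the seven entries of type B.

\medskip\noindent
\emph{Masses.} By (\ref{diag}) there is a gravitino of mass $|k|$ whenever
\begin{equation}
\sigma(g)\otimes u(g)\,\xi_0=e^{ik\cdot b_g}\,\xi_0\qquad
\text{for all $g$ with }r_gk=k
\label{mode}
\end{equation}
has a non-zero solution, and $k=0$ is excluded. The shortest $k$ allowed by
the translations is $\pi(1,1,1)$ for $\eta_P$ and, up to sign, for type B. It
is $2\pi(1,0,0)$ for $\eta_I$. If $\eta$ is trivial on the lattice, it is
$2\pi(1,0,0)$, $2\pi(1,1,1)$ or $2\pi(1,1,0)$ for $\Lambda_P$, $\Lambda_F$ or
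$\Lambda_I$.

These modes all survive. The stabilizer of $k$ in $P$ is cyclic of order
$N\le4$, and it suffices to impose (\ref{mode}) on a generator $g$. For type B
we may take $g=C$, and $\sigma(C)\otimes u(C)$ has the eigenvalue one on each
$R$-symmetry component. For type A the $N$-th root of unity
$\eta(g)e^{ik\cdot b_g}$ must be among the eigenvalues $1,e^{\pm2\pi i/N}$ of
$\sigma\otimes\sigma$. This could only fail for $N=4$ and the value $-1$. But
when $N=4$ the value is $1$ for $P4_232$ and $I432$, and $\pm i$ for $P4_332$,
$P4_132$ and $I4_132$. This completes the proof of Result~\ref{class}.

As an illustration we give the Wilson line for $P23$, that is for the orbifold
$T^3/A_4$. With $c_j=\cos\pi y_j$ and $s_j=\sin\pi y_j$ let
\begin{equation}
f=c_1c_2c_3+s_1s_2s_3+\bigl[(s_1c_2c_3-c_1s_2s_3)\,\mathbf i+\text{cyclic}\bigr]\ .
\end{equation}
This quaternion changes sign under each $t_j$, and its imaginary part is a
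vector under $A_4$. Hence $f(gy)=\eta_P(g)\,\sigma(g)f(y)\sigma(g)^{-1}$.
Moreover
\begin{equation}
|f|^2=1-\tfrac12\sin2\pi y_1\,\sin2\pi y_2\,\sin2\pi y_3\ \ge\ \tfrac12\ ,
\end{equation}
so $\Omega=f/|f|$ solves (\ref{Omega}). The connection $\Omega^{-1}d\Omega$ is
smooth and periodic, and it breaks supersymmetry with
$m_{3/2}=\sqrt3\,\pi/\ell$.

\section{\sc Conclusions}

The identification of SS and Wilson breaking found in Ref.~\cite{GQ} holds on
all orientable flat orbifolds whenever the $R$-symmetry is $SU(2)$, under the
single condition that each fixed point preserves a supercharge. In six and
seven dimensions the same condition is necessary and sufficient for a finite
gravitational one-loop vacuum energy. In all other supergravities above five
dimensions there are twists which are supersymmetric at every fixed point and
still have no Wilson line description over a supersymmetric vacuum.

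The diagram below collects the results for the minimal theories in $D=6,7$.
\vspace{.25cm}

\noindent
\fbox{\parbox{0.97\textwidth}{\footnotesize
\[
\begin{array}{ccc}
\text{SS twist }u &
\xrightarrow{\ \chi_u=\chi_\sigma\text{ at all fixed points}\ } &
\begin{array}{c}\text{Wilson line }V=\Omega^{-1}d\Omega\\
\text{Goldstino }\epsilon\text{ absorbed, }\mathcal E\text{ finite}\end{array}\\[10pt]
\Big\downarrow\ \text{\scriptsize otherwise} & & \Big\downarrow\\[10pt]
\begin{array}{c}\text{no Wilson line over }\sigma\\
|\mathcal E|\sim M_s^{D-2}\end{array} & &
\begin{array}{l}
\text{invariant line: tunable }m_{3/2}\\
\text{ten cubic groups: 20 isolated vacua}\\
\text{six remaining orbifolds: no breaking}
\end{array}
\end{array}
\]
}}
\vspace{.25cm}

The six orbifolds without Wilson breaking have a simple description. Their
groups are the rotation subgroups of the affine Weyl groups of types $A_2$,
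$B_2$, $G_2$, $A_3$, $B_3$ and $C_3$, so they are exactly the flat orbifolds
obtained by gluing two copies of a triangle or of a tetrahedron along the
boundary. On the other cubic orbifolds the breaking is spontaneous, but the
gravitino mass is locked to the compactification scale.

We have considered bulk fields only. The localized matter required by anomaly
cancellation, and the stabilization of the moduli, are model dependent and
have not been addressed.

\end{document}
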